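# The classification of reflection maps for vector and matrix solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier and Zhang introduced the set-theoretical reflection equation for the Yang–Baxter map of vector NLS solitons and found two classes of solutions. We determine all solutions, assuming only continuity in the polarization at one value of the spectral parameter. They form a strictly larger family, indexed by a Hermitian involution and a real number. Every solution is involutive and is realized by a mixed Robin–Dirichlet boundary condition. We also classify the reflection maps on all complex Grassmannians, treating the action on the spectral parameter as an unknown.

## 1. Introduction

### 1.1 The equation

Let $X=\mathrm{Gr}(r,n)$ be the set of $r$-dimensional subspaces of $\mathbb C^n$, with $0<r<n$. Write $\langle u,v\rangle=u^\dagger v$, and let $\pi_x$ be the orthogonal projector onto a subspace $x$. For $k\in\mathbb C\setminus\mathbb R$ put
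$$f_k(z)=\frac{z-k}{z-\bar k},\qquad g_{k,x}(z)=I+(f_k(z)-1)\pi_x .$$
These *simple factors* satisfy
$$g_{k,x}(z)^{-1}=g_{\bar k,x}(z)=g_{k,x}(\bar z)^\dagger,\qquad g_{\bar k,x^\perp}=g_{k,x}/f_k. \tag{1}$$
For $b\notin\{a,\bar a\}$, the Yang–Baxter map $R(a,b):(x,y)\mapsto(x',y')$ is defined by $g_{b,y}\,g_{a,x}=g_{a,x'}\,g_{b,y'}$. Explicitly,
$$x'=g_{b,y}(\bar a)x,\qquad y'=g_{a,x}(b)^{-1}y .$$
For $r=1$ this is the collision map of vector NLS solitons used in [CZ]. By (1), the substitution $(k,x)\mapsto(\bar k,x^\perp)$ identifies ranks $r$ and $n-r$. **We therefore assume $r\le n/2$.**

Let $\Omega\subset\mathbb C\setminus\mathbb R$ be open and nonempty. Let $\sigma:\Omega\to\mathbb C\setminus\mathbb R$ be finite-to-one, with $\sigma k\notin\{k,\bar k\}$. Put
$$\tau k=\overline{\sigma k},\qquad S_k=\{k,\bar k,\sigma k,\tau k\}.$$
A pair $a,b\in\Omega$ is *admissible* if $S_a\cap S_b=\emptyset$. For each $a$, this excludes finitely many $b$. A family of maps $B_k:X\to X$, $k\in\Omega$, is a *reflection map* if
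$$B_1(a)R_{21}(\sigma b,a)B_2(b)R_{12}(a,b)=R_{21}(\sigma b,\sigma a)B_2(b)R_{12}(\sigma a,b)B_1(a) \tag{RE}$$
on $X\times X$ for all admissible pairs. Here $B_j(k)$ applies $B_k$ to entry $j$, and $R_{21}$ applies $R$ to the entries in reverse order. The admissible pairs are exactly those for which all four maps $R$ are defined.

### 1.2 Previous results

The main theorem of Caudrelier and Zhang [CZ] concerns $r=1$ and $\sigma k=-\bar k$. It states that
$$x\longmapsto\Big(I+\frac{k-\bar k}{k+\bar k}\,\pi_x\Big)Ex \tag{2}$$
is an involutive reflection map for every Hermitian involution $E$. The case $E=\pm I$ is the identity and comes from Robin boundary conditions. The other cases come from mixed Neumann–Dirichlet conditions.

Li and Caudrelier [LC] extended this construction to every rank, still with a constant Hermitian involution, and established its symplectic and Poisson properties. Zhang and Zhang [ZZ] gave a direct construction of the $N$-soliton solutions for the same boundary conditions.

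Caudrelier, Crampé and Zhang [CCZ] classified reflection maps for the scalar quadrirational Yang–Baxter maps within a Möbius and folding ansatz. General criteria and constructions for abstract involutive Yang–Baxter maps appear in [SVW, LV]. I know of no earlier classification for the soliton map $R$, even on $\mathbb{CP}^1$.

### 1.3 New results

**Theorem 1.** Let $n\ge2$, $r=1$, $\sigma k=-\bar k$, and let $\Omega\subset\mathbb C\setminus(\mathbb R\cup i\mathbb R)$ be open and nonempty. Let $(B_k)_{k\in\Omega}$ be self-maps of $\mathbb{CP}^{n-1}$, at least one of which is continuous. Then (RE) holds if and only if there are a Hermitian involution $E$ and $\alpha\in\mathbb R$ such that
$$B_k[v]=\Big[\xi Ev+i\big(\eta\langle v,Ev\rangle-\alpha\big)v\Big]\qquad(k=\xi+i\eta\in\Omega,\ |v|=1). \tag{3}$$
The maps (3) satisfy $B_{-\bar k}B_k=\mathrm{id}$. If $E\ne\pm I$, they determine $(E,\alpha)$ up to a common sign.

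The known maps (2) are the case $\alpha=0$. We assume no bijectivity, no involutivity, and no regularity in $k$.

For the general statement, define $M_k:X\to X$ by
$$B_kx=g_{k,x}(\tau k)\,M_kx. \tag{4}$$
If $n=2r$, the *flip at $k$* replaces $\sigma k$ by $\overline{\sigma k}$ and $B_kx$ by $(B_kx)^\perp$. We show below that flips preserve (RE).

**Theorem 2.** Let $X,\Omega,\sigma$ be as in §1.1, and suppose at least one $B_k$ is continuous. Then (RE) holds if and only if one of the following holds on all of $\Omega$, possibly after flips when $n=2r$.

- **(A)** $\tau k=\mu(k)$ for a Möbius map $\mu\in PGL_2(\mathbb R)$ of order two, and $M_kx=x$.
- **(B)** $\tau k=2c-k$ and $M_kx=((k-c)E-i\alpha)x$, where $c,\alpha\in\mathbb R$ and $E\neq\pm I$ is a Hermitian involution.
- **(C)** $n\ge3$, $\tau k=2c-\bar k$ and $M_kx=J\bar x$, where $c\in\mathbb R$ and $J$ is unitary with $J^T=\pm J$.

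Finally, every map in Theorem 1 occurs in the vector NLS equation. Consider, for $u(s,t)\in\mathbb C^n$ and $s\ge0$,
$$iu_t+u_{ss}+2|u|^2u=0,\qquad (I-E)u\big|_{s=0}=0,\qquad (I+E)(u_s-2\alpha u)\big|_{s=0}=0. \tag{5}$$
A soliton with data $(k,p)$, where $k=\xi+i\eta$ and $p$ is a line, is a function
$$2\eta\,\operatorname{sech}\big(2\eta(s+4\xi t)+\delta\big)\,e^{-2i\xi s-4i(\xi^2-\eta^2)t}\,v,\qquad v\in p,\ |v|=1,\ \delta\in\mathbb R.$$

**Theorem 3.** Let $k_j=\xi_j+i\eta_j$ with $0<\xi_1<\dots<\xi_N$ and $\eta_j>0$, and let $p_1,\dots,p_N$ be any lines. Problem (5) has a smooth solution that resolves into solitons $(k_j,p_j)$ as $t\to-\infty$ and into solitons $(-\bar k_j,q_j)$ as $t\to+\infty$.

To compute the $q_j$, list the incoming data in the order $1,\dots,N$. Apply any sequence of moves that exchange neighbours by $R$ or reflect the first entry by (3). If each soliton is reflected once and the final order is $1,\dots,N$, the final polarizations are $q_1,\dots,q_N$.

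**Credit and scope.** The matrices in (B) and (C) are familiar solutions of the *matrix* reflection equations, called soliton-preserving and soliton non-preserving [Sk, MRS, DFR]. I claim no novelty for these matrices or for the boundary condition itself. What is new is the resulting set-theoretical maps, their realization, and the proof that there are no others.

The kernel coordinates of §2 are a form of the "guitar map" [ESS, LV]. Equivariance as a source of reflection maps appears in [SVW]. Section 6 uses the pairing of $k$ with $-k$ from [ZZ]. I do not know whether the one continuity hypothesis can be dropped.

## 2. The reflection equation as an equivariance condition

We begin with a standard fact about dressing factors (cf. [TU, CZ]).

**Lemma 4.** Let $k_1,\dots,k_m,\bar k_1,\dots,\bar k_m$ be distinct, and let $x_1,\dots,x_m$ be subspaces. There are unique subspaces $p_j$ such that $G=g_{k_m,p_m}\cdots g_{k_1,p_1}$ satisfies $\ker G(k_j)=x_j$ for all $j$. The product $G$ does not depend on the ordering of the *kernel data* $(k_j,x_j)$.

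*Proof.* The conditions say that
$$p_j=(g_{k_{j-1},p_{j-1}}\cdots g_{k_1,p_1})(k_j)\,x_j, \tag{6}$$
which gives existence and uniqueness.

Let $G'$ come from another ordering, and put $F=G'G^{-1}$. The residue of $G^{-1}$ at its simple pole $k_j$ has image $x_j$. Hence $F$ is regular at $k_j$, and likewise so is $F^{-1}$. Since $F(z)=(F(\bar z)^{-1})^\dagger$, the function $F$ is also regular at $\bar k_j$. Liouville's theorem gives $F=F(\infty)=I$. ∎

For any family $B$, define
$$L_{a,x}=g_{\sigma a,B_ax}^{-1}\,g_{a,x}=g_{\tau a,B_ax}\,g_{a,x},\qquad \phi_a=f_af_{\tau a}=f_a/f_{\sigma a},$$
$$P_{a,x}=x+B_ax=x+M_ax .$$
By (4), $L_{a,x}$ has kernel data $(a,x)$ and $(\tau a,M_ax)$. Its determinant is $\phi_a^r$.

**Proposition 5.** (RE) holds if and only if, for all admissible $(a,b)$ and all $x,y\in X$,
$$M_b\big(L_{a,x}(b)\,y\big)=L_{a,x}(\tau b)\,M_by. \tag{7}$$

*Proof.* Encode the input $(x,q)$ by $G=g_{b,q}g_{a,x}$, and put $y=\ker G(b)$. The map $(x,q)\mapsto(x,y)$ is bijective.

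Each $R$ in (RE) refactorizes the current product without changing it. Each $B$ acts on the rightmost factor $g_{k,p}$, and so multiplies the product on the right by $L_{k,p}^{-1}$. Here $p$ is the kernel of the current product at $k$.

Put $x'=L_{b,y}(a)x$ and $y'=L_{a,x}(b)y$. The two sides of (RE) produce $GL_{b,y}^{-1}L_{a,x'}^{-1}$ and $GL_{a,x}^{-1}L_{b,y'}^{-1}$, factorized in the same order. Thus (RE) is equivalent to
$$L_{a,x'}L_{b,y}=L_{b,y'}L_{a,x}. \tag{8}$$
Both sides are products of simple factors with parameters $a,\tau a,b,\tau b$. Both have kernel $x$ at $a$ and kernel $y$ at $b$. Their kernels at $\tau b$ are $M_by$ and $L_{a,x}(\tau b)^{-1}M_by'$, which agree exactly when (7) holds. The kernels at $\tau a$ give (7) with $a,b$ exchanged. Lemma 4 finishes the proof. ∎

By (1), a flip at $a$ multiplies every $L_{a,x}$ by the same scalar function $f_{\sigma a}$. It therefore preserves (8), and hence (RE). It replaces $M_ax$ by $g_{a,x}(\sigma a)^{-1}(B_ax)^\perp=(M_ax)^\perp$.

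**Lemma 6.**

1. There is a unique involution $\mu_a\in PGL_2(\mathbb R)$ with $\mu_a(a)=\tau a$. The fibres of $\phi_a$ are the sets $\{z,\mu_az\}$. Moreover $\phi_a(z)\ne1$ for nonreal $z$.
2. For nonreal $z\notin S_a$, the matrix $L_{a,x}(z)-I$ has kernel $P_{a,x}^\perp$ and image $P_{a,x}$.
3. If $M_ax=x$, then $L_{a,x}=I+(\phi_a-1)\pi_x$. If $M_ax\perp x$, then $L_{a,x}$ acts as $f_a$ on $x$ and as $f_{\tau a}$ on $M_ax$.

*Proof.* (1) The rational function $\phi_a$ has degree two, and $\phi_a(\bar z)=1/\overline{\phi_a(z)}$. Its deck involution $\mu_a$ therefore commutes with conjugation. It exchanges the zeros $a$ and $\tau a$. Any real involution doing so agrees with $\mu_a$ on the four points of $S_a$, hence everywhere. Finally, $\phi_a^{-1}(1)=\{\infty,\mu_a\infty\}\subset\mathbb R\cup\{\infty\}$.

(2) The matrix $L_{a,x}(z)-I$ kills $P_{a,x}^\perp$ and maps into $P_{a,x}$. If it kills $v$, then
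$$w:=(f_a(z)-1)\pi_xv=(f_{\sigma a}(z)-1)\pi_{B_ax}v$$
lies in $x\cap B_ax$. Hence
$$|w|^2=(f_a(z)-1)\langle w,v\rangle=(f_{\sigma a}(z)-1)\langle w,v\rangle .$$
The two coefficients are nonzero, and they differ by part 1. So $w=0$ and $v\perp P_{a,x}$. The image is then $P_{a,x}$ by dimension.

(3) In both cases (4) gives $B_ax=M_ax$. ∎

## 3. The listed maps are solutions

**Lemma 7.** Let $K(z)=zE-i\alpha$, with $E$ a Hermitian involution and $\alpha$ real. Suppose the points $\pm k_j,\pm\bar k_j$ are distinct. If $G$ has kernel data $(k_j,x_j)$ and $(-k_j,K(k_j)x_j)$, then
$$K(z)G(z)=G(-z)K(z). \tag{9}$$

*Proof.* Put $F(z)=G(-z)K(z)G(z)^{-1}$. It is regular at $k_j$, because $G(-k_j)$ kills $K(k_j)x_j$. It is regular at $-k_j$, because $K(-k_j)K(k_j)$ is scalar and $G(k_j)$ kills $x_j$.

From $K(\bar z)^\dagger=-K(-z)$ we get $F(\bar z)^\dagger=-F(-z)$. So $F$ is also regular at $\pm\bar k_j$, and is a polynomial. Since $F(z)=zE+O(1)$ at infinity and $F(0)=-i\alpha I$, we have $F=K$. ∎

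We now verify (7) in each case of Theorem 2. In case (A), it follows from parts 1 and 3 of Lemma 6. In case (B), it is Lemma 7 for $G=L_{a,x}$, after translating $z$ by $c$.

In case (C), put $Mv=J\bar v$ and $\theta z=2c-\bar z$. Then $M$ is antiunitary, $M^2=\pm I$, and
$$Mg_{k,p}(\theta z)M^{-1}=g_{\theta k,Mp}(z).$$
So $ML_{a,x}(\theta z)M^{-1}$ is a product of two simple factors with kernel data $(\tau a,Mx)$ and $(a,x)$. By Lemma 4 it equals $L_{a,x}(z)$. Taking $z=\tau b$ gives (7).

This proves the "if" part of Theorem 2.

## 4. Rigidity

From now until the end of §5, $B$ is a reflection map. In this section, $a$ is a parameter for which $B_a$ is continuous, and $L_x=L_{a,x}$.

For $x\in X$ and $h\in\mathrm{Gr}(n-r,n)$, define subspaces of $\mathfrak{sl}_n=\mathfrak{sl}_n(\mathbb C)$ by
$$\mathfrak n_x=\{Z:Z\mathbb C^n\subset x,\ Zx=0\},\qquad \mathfrak p_h=\{Z:Zh\subset h\}.$$

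**Lemma 8.** For all $z\ne a$ close enough to $a$, no nonzero proper real subspace of $\mathfrak{sl}_n$ is invariant under all the maps $Z\mapsto L_x(z)^{-1}ZL_x(z)$, $x\in X$.

*Proof.* Suppose such subspaces $V_j$ exist for a sequence $z_j\to a$. Passing to a subsequence, we may assume that they have a fixed dimension and converge to a nonzero proper real subspace $V$. We may also assume $|f_a(z_j)|/f_a(z_j)\to\omega$.

Put $A_x=g_{\sigma a,B_ax}(a)$, an invertible matrix. Multiply the conjugation maps by the real numbers $|f_a(z_j)|$ and pass to the limit. This shows that $V$ is invariant under
$$\Phi_x(Z)=\omega\,\pi_xA_xZA_x^{-1}(I-\pi_x).$$
The map $\Phi_x$ takes values in $\mathfrak n_x$. Its kernel is $\mathfrak p_{h(x)}$, where $h(x)=A_x^{-1}x^\perp$.

We have $A_x=I+(\zeta-1)\pi_{B_ax}$ with $\zeta=f_{\sigma a}(a)\in\mathbb C^*$. Moving $\zeta$ to $1$ within $\mathbb C^*$ deforms $x\mapsto h(x)$ to the diffeomorphism $x\mapsto x^\perp$. So $x\mapsto h(x)$ has degree $\pm1$ and is surjective.

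Let $d(h)=\dim_{\mathbb R}V/(V\cap\mathfrak p_h)$, and let $d$ be its maximum. The function $d(h)$ is lower semicontinuous, so $O=\{x:d(h(x))=d\}$ is open and nonempty. For $x\in O$, invariance under $\Phi_x$ gives $\dim_{\mathbb R}(V\cap\mathfrak n_x)\ge d$. If $h$ is any complement of $x$, then $\mathfrak n_x\cap\mathfrak p_h=0$. Since $d(h)\le d$, it follows that
$$V=(V\cap\mathfrak n_x)\oplus(V\cap\mathfrak p_h). \tag{10}$$

Fix $0\neq Z\in V$. The subspaces preserved by a nonscalar matrix form a proper algebraic subset of $X$. Hence $O'=\{x\in O:Zx\not\subset x\}$ is open and nonempty.

Take $x\in O'$ and use block notation for $x\oplus x^\perp$. Then $\mathfrak n_x=\mathrm{Hom}(x^\perp,x)$ and $Z_{21}\ne0$. For $Y\in\mathrm{Hom}(x^\perp,x)$, apply (10) to $h=\{(Yw,w):w\in x^\perp\}$. The $\mathfrak n_x$-component of $Z$ is
$$Z_{12}+Z_{11}Y-YZ_{22}-YZ_{21}Y,$$
and it lies in $V$. Scaling $Y$ by real numbers shows that $YZ_{21}Y\in V$ for all $Y$.

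Take $Y=\gamma\,uw^\dagger$ with $u\in x$, $w\in x^\perp$, $w^\dagger Z_{21}u\ne0$ and $\gamma\in\mathbb C$. Then $YZ_{21}Y=\gamma^2(w^\dagger Z_{21}u)\,uw^\dagger$, so $\mathbb C\,uw^\dagger\subset V$. Such pairs $(u,w)$ are dense, so $\mathfrak n_x\subset V$.

A traceless matrix orthogonal to $\mathfrak n_x$ for the trace form preserves $x$. If this holds for all $x\in O'$, the matrix is scalar, hence zero. So these $\mathfrak n_x$ span $\mathfrak{sl}_n$, contradicting $V\neq\mathfrak{sl}_n$. ∎

In particular, for such $z$ the matrices $L_x(z)$ have no common invariant subspace $w\in X$, since $\mathfrak n_w$ would then be invariant. The set
$$\mathcal Z=\{z\in\mathbb C\setminus S_a:\text{ the }L_x(z)\text{ have a common invariant }w\in X\}$$
is Zariski closed, being the projection of an algebraic set along the projective variety $X$. It is a proper subset, so **$\mathcal Z$ is finite**.

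**Proposition 9.** Possibly after flips, there is an infinite, pairwise admissible set $T\subset\Omega$ such that one of the following holds.

- Every $M_b$, $b\in T$, is induced by an invertible linear operator.
- $n\geq3$, and every $M_b$, $b\in T$, is induced by an invertible antilinear operator.

*Proof.* Take $b\in\Omega$ in the punctured disc of Lemma 8, admissible with $a$, and with $\tau b\notin\mathcal Z$. The last two conditions exclude finitely many $b$. Consider the group
$$H=\{(\gamma,\gamma')\in PGL_n(\mathbb C)^2: M_b\circ\gamma=\gamma'\circ M_b\}.$$
By (7), it contains $(L_x(b),L_x(\tau b))$ for every $x$.

Yamabe's theorem [Y] states that a path-connected subgroup of a Lie group is a connected immersed Lie subgroup. So the path component of the identity in $H$ has a real Lie algebra $\mathfrak h$, which is normalized by $H$. By Lemma 8, the first projection of $\mathfrak h$ is either $0$ or $\mathfrak{sl}_n$.

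If it were $0$, the continuous map $x\mapsto L_x(b)\in PGL_n(\mathbb C)$ would be constant. The $L_x(b)$ would then have a common invariant subspace in $X$, which we have excluded. So $\mathfrak h$ surjects onto $\mathfrak{sl}_n$.

By Levi's theorem this surjection splits. Since $SL_n(\mathbb C)$ is simply connected, we obtain a continuous homomorphism $\rho:SL_n(\mathbb C)\to SL_n(\mathbb C)$ with
$$M_b(\gamma y)=\rho(\gamma)M_by .$$

The continuous finite-dimensional representations of $SL_n(\mathbb C)$ are direct sums of tensor products of a holomorphic and an antiholomorphic irreducible representation. The only nontrivial holomorphic irreducibles of dimension at most $n$ are the standard representation and its dual. So $\rho$ is trivial, or is equivalent to one of
$$\gamma,\qquad\bar\gamma,\qquad(\gamma^\dagger)^{-1},\qquad(\gamma^T)^{-1}.$$

If $\rho$ is trivial, then $M_b$ is constant. By (7) this gives $\tau b\in\mathcal Z$, which is excluded.

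In the other four representations, the stabilizer of $y$ preserves exactly one nonzero proper subspace, namely $y$, $\bar y$, $y^\perp$, $\bar y^\perp$ respectively. The stabilizer preserves $M_by$. Hence $M_by$ is $Cy$, $C\bar y$, $Cy^\perp$ or $C\bar y^\perp$ for a fixed invertible $C$.

The last two forms require $n=2r$, and a flip at $b$ converts them to the first two. When $n=2$, the map $y\mapsto\bar y^\perp$ is linear, so a flip also converts an antilinear map to a linear one. One of the two types occurs for infinitely many $b$, and we choose a pairwise admissible sequence among these. ∎

## 5. Completion of the classification

For $b\in T$, we also write $M_b$ for an operator inducing the map. Its adjoint $M_b^*$ is the usual one in the linear case. For $Mv=J\bar v$, it is $M^*v=J^T\bar v$, so that $\langle u,Mv\rangle=\langle v,M^*u\rangle$.

In both cases, $M$ preserves a subspace $W$ if and only if $M^*$ preserves $W^\perp$. We say that $W$ *reduces* $M$ if both $M$ and $M^*$ preserve it. Sums, intersections and orthogonal complements of reducing subspaces are reducing. We will replace $T$ by infinite subsets as needed.

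### 5.1 Removing a scalar

**Lemma 10.** After shrinking $T$, we have, for all distinct $a,b\in T$ and all $x\in X$, the operator identity
$$M_bL_{a,x}(b)=L_{a,x}(\tau b)M_b. \tag{11}$$

*Proof.* Only scalar matrices act trivially on $X$. So (7) gives
$$M_bL_{a,x}(b)M_b^{-1}=\lambda_{ab}L_{a,x}(\tau b).$$
The scalar is continuous in $x$, and its $n$th power is independent of $x$ by taking determinants. Thus $\lambda_{ab}$ is independent of $x$. If $\lambda_{ab}\ne1$, Lemma 6(2) gives $M_bP_{a,x}^\perp\subset P_{a,x}$ for all $x$.

Choose a nonzero $M_a^*$-invariant subspace $W_a$ of dimension at most $n-r$. In the linear case, take an eigenline. In the antilinear case $n-r\ge2$, and we take $\operatorname{span}(v,M_a^*v)$ for an eigenvector $v$ of the linear operator $(M_a^*)^2$.

For $x\subset W_a^\perp$ we have $P_{a,x}\subset W_a^\perp$. Therefore
$$\pi_{W_a}M_b\pi_{W_a}=0\quad\text{if }\lambda_{ab}\ne1.$$
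On the other hand $\pi_{W_a}M_a\pi_{W_a}\ne0$, since its adjoint restricts to $M_a^*$ on $W_a$.

It follows that if $\lambda_{a_ia_j}\ne1$ for all $1\le i<j\le m$, then $M_{a_1},\dots,M_{a_m}$ are linearly independent. Indeed, in a linear relation, compress to $W_{a_i}$ for the first $i$ with nonzero coefficient. So $m\le n^2$.

Now enumerate a sequence in $T$. Colour each pair $i<j$ according to whether $\lambda_{a_ia_j}=1$ and whether $\lambda_{a_ja_i}=1$. Ramsey's theorem gives an infinite monochromatic subsequence. The bound above, applied in both orders, forces both scalars to equal $1$ on it. ∎

### 5.2 The linear case gives (A) or (B) on $T$

Let $a,b\in T$ be distinct, and let $x\in X$ be $M_a$-invariant. Such $x$ exist by triangularization. By Lemma 6(3) and (11),
$$(\phi_a(b)-1)\,M_b\pi_xM_b^{-1}=(\phi_a(\tau b)-1)\,\pi_x .$$
Taking traces gives $\phi_a(b)=\phi_a(\tau b)$, and this value is not $1$. There are two consequences.

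First, $\tau b=\mu_a(b)$, so $\mu_a=\mu_b$. Thus $\tau$ agrees on $T$ with a single real involution $\mu$.

Second, $x$ reduces $M_b$. Exchanging $a$ and $b$, it also reduces $M_a$. So all $M_b$, $b\in T$, have the same invariant subspaces in $X$, and each such subspace reduces all of them.

*The operators are simultaneously diagonal.* Fix an invariant $x\in X$. Let $y\subset x$ be any $M_a$-invariant hyperplane of $x$, and let $l\subset x^\perp$ be any eigenline. Then $y\oplus l$ is reducing. So are its intersections $y$ and $l$ with $x$ and $x^\perp$.

An operator whose eigenlines are all reducing is normal, by induction on dimension. This applies to $M_a|_{x^\perp}$ and to $(M_a|_x)^*$. So $M_a$ has an orthonormal eigenbasis $e_1,\dots,e_n$.

Every coordinate $r$-plane reduces every $M_b$. Hence $M_b=\operatorname{diag}(m_1(b),\dots,m_n(b))$. For $i\neq j$, let $x_0$ be a coordinate $(r-1)$-plane not involving $e_i,e_j$, and put
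$$x=x_0\oplus l,\qquad l=\mathbb C(e_i+e_j).$$
This $x$ is $M_b$-invariant exactly when $m_i(b)=m_j(b)$. That condition is therefore independent of $b\in T$. If it holds for all $i,j$, we have (A) on $T$.

*The ratio of two distinct eigenvalues.* Suppose $m_i\ne m_j$, fix $a\in T$, and take $x$ as above. Then $B_ax=x_0\oplus l'$ for a line $l'\ne l$ in $\operatorname{span}(e_i,e_j)$. On this plane, $L_{a,x}$ restricts to the $2\times2$ matrix $L=g_{\sigma a,l'}^{-1}g_{a,l}$, with determinant $\phi_a$.

For a rational function $F$, write $F^\#(z)=\overline{F(\bar z)}$. Put $\ell=L_{12}$. The identity $L(z)^{-1}=L(\bar z)^\dagger$ gives $L_{21}=-\phi_a\ell^\#$. Since $\ker L(a)=l$, the matrix $L$ is not diagonal, so $\ell\not\equiv0$.

Put $w(z)=\ell(\mu z)/\ell(z)$. After discarding finitely many $b\in T$, the off-diagonal entries of (11) give
$$m_i(b)/m_j(b)=w(b),\qquad m_j(b)/m_i(b)=w^\#(b).$$
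Since $T$ is infinite, we obtain the identities of rational functions
$$ww^\#=1,\qquad \operatorname{diag}(w(z),1)\,L(z)=L(\mu z)\operatorname{diag}(w(z),1).$$
The first gives $|w(\infty)|=1$. The second then gives $L(\mu\infty)=I$. Since $l\ne l'$, the equality $g_{a,l}(z)=g_{\sigma a,l'}(z)$ fails at every finite real $z$. So $\mu\infty=\infty$, and $\mu z=2c-z$ for some real $c$.

The function $\ell$ vanishes at infinity and has at most simple poles at $\bar a$ and $2c-\bar a$. Hence
$$\ell(z)=\frac{\beta(z-c)+\gamma}{(z-c)^2-(\bar a-c)^2},\qquad w(z)=\frac{\gamma-\beta(z-c)}{\gamma+\beta(z-c)} .$$
Since $w\not\equiv1$, we have $\beta\ne0$. Since $|w|=1$ on $\mathbb R$, we have $\gamma/\beta=i\alpha$ with $\alpha$ real. Thus
$$w(z)=\frac{(z-c)-i\alpha}{-(z-c)-i\alpha},\qquad w(\infty)=-1 .$$

Three distinct eigenvalues would give three such functions with $w_1w_2=w_3$, which fails at infinity. So there are exactly two eigenspaces, and (B) holds on $T$.

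### 5.3 The antilinear case gives (C) on $T$

Here $n\ge3$, so $n-2\ge r$. Write $M_bv=J_b\bar v$, and fix distinct $a,b\in T$.

By (11) and Lemma 6(2), each $P_{a,x}$ reduces $M_b$. Taking sums, $y+M_ay$ reduces $M_b$ whenever $\dim y\ge r$.

Take $v$ such that neither $M_a^*v$ nor $M_b^*v$ is proportional to $v$. Such $v$ are dense. Put $W=\operatorname{span}(v,M_a^*v)$ and $y=W^\perp$. Then
$$y\subset y+M_ay\subset v^\perp .$$
The hyperplane $v^\perp$ does not reduce $M_b$, so $y+M_ay=y$. Consequently $W$ is invariant under $M_a^*$, $M_b$ and $M_b^*$. By density, for all $v$,
$$v\wedge J_a^T\bar v\wedge J_b\bar v=0,\qquad v\wedge J_a^T\bar v\wedge J_b^T\bar v=0,\qquad v\wedge J_a^T\bar v\wedge (M_a^*)^2v=0 .$$

These are polynomial identities in $v$ and $\bar v$. They therefore remain true when $\bar v$ is replaced by an independent vector $u$. Since $n\ge3$, they give
$$J_a^Tu\wedge J_bu=0,\qquad J_a^Tu\wedge J_b^Tu=0,\qquad v\wedge(M_a^*)^2v=0$$
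for all $u,v$. So $J_b$ and $J_b^T$ are multiples of $J_a^T$, and $(M_a^*)^2$ is scalar.

Thus all $J_b$ are multiples of one matrix $J$, with $J^T=\pm J$ and $J\bar J$ scalar. Since $JJ^\dagger=\pm J\bar J$, we may take $J$ unitary. Put $Mv=J\bar v$.

It remains to find $\sigma$. A nondegenerate symmetric or alternating form on $\mathbb C^n$ has a totally isotropic subspace of dimension $r\le n/2$. So there is $x\in X$ with $Mx\perp x$. Evaluate (11) on $x$ and on $Mx$, using Lemma 6(3). This gives
$$f_a(b)=f_{\sigma a}(\sigma b),\qquad f_a(\sigma b)=f_{\sigma a}(b). \tag{12}$$

Define the Möbius map $\nu$ by $f_{\sigma a}\circ\nu=f_a$. It preserves $\mathbb R\cup\{\infty\}$ and fixes $\infty$, so it is real affine. By (12), $\nu b=\sigma b$ and $\nu^2b=b$. A real affine map fixing a nonreal point is the identity, so $\nu^2=\mathrm{id}$. Also $\nu\neq\mathrm{id}$. Hence $\nu z=2c-z$ with $c$ real. The map $\nu$ depends only on $a$, so (C) holds on $T$.

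### 5.4 From $T$ to all of $\Omega$

We now have $\tau b=\theta b$ and $M_b=K(b)$ on $T$, where:

| Case | $\theta z$ | $K(z)$ |
|---|---|---|
| (A) | $\mu z$ | $I$ |
| (B) | $2c-z$ | $(z-c)E-i\alpha$ |
| (C) | $2c-\bar z$ | $v\mapsto J\bar v$ |

Fix any $k\in\Omega$. For $x\in X$, put $L=L_{k,x}$. By (7), the operators $K(z)L(z)$ and $L(\theta z)K(z)$ are proportional for infinitely many $z\in T$. Their matrices are rational in $z$ in cases (A) and (B), and rational in $\bar z$ in case (C). So
$$K(z)L(z)=\lambda(z)L(\theta z)K(z) \tag{13}$$
identically, with $\lambda$ rational in the same variable. Taking determinants,
$$|\lambda(z)|^n=|\phi_k(z)/\phi_k(\theta z)|^r. \tag{14}$$

The function $\phi_k$ has simple zeros at $k,\tau k$ and simple poles at $\bar k,\sigma k$. At a point lying in exactly one of $S_k$ and $\theta S_k$, the order of $\lambda$ would be $\pm r/n$, which is not an integer. So $\theta S_k=S_k$. There are four possibilities for $\theta k$.

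**$\theta k=\tau k$.** By (14), $\lambda(k)$ is finite and nonzero. Evaluating (13) on $x$ at $z=k$ gives $K(k)x\subset\ker L(\tau k)=M_kx$. The operator $K(k)$ is invertible: in case (B), $\tau k\ne\bar k$ means $\operatorname{Re}k\ne c$. So $M_kx=K(k)x$, as required.

**$\theta k=\sigma k$.** The order of $\lambda$ at $k$ is $2r/n$, so $n=2r$. A flip at $k$ reduces this to the previous case.

**$\theta k=k$.** In case (C), evaluating (13) as above gives $J\bar x=x$ for all $x\in X$. Taking intersections, the antilinear map would fix every line, which is impossible. In cases (A) and (B), $\theta$ is a real Möbius map with a nonreal fixed point, so it preserves each half-plane. It would then fix all four points of $S_k$, which is also impossible.

**$\theta k=\bar k$.** This cannot happen in case (C), where $\theta$ preserves each half-plane. In cases (A) and (B), (14) forces $n=2r$ and a simple zero of $\lambda$ at $k$. The residue of $L$ at $\bar k$ is an invertible matrix times $\pi_x$. Apply (13) to $x$ and let $z\to k$. We get $\pi_xK(k)x=0$ for all $x$. So $\langle v,K(k)v\rangle=0$ for all $v$, and $K(k)=0$. This is false.

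This completes the proof of Theorem 2. ∎

### 5.5 Proof of Theorem 1

Here $\tau k=-k$. If $n\ge3$, there are no flips, and (C) is impossible because $k$ is not real.

If $n=2$, we are in case (A) or (B), and the Möbius map $\theta$ satisfies $\theta k\in\{-k,-\bar k\}$ on $\Omega$. The second alternative holds only on a closed nowhere dense set. So $\theta z=-z$, and no flip occurs.

In all cases, the solutions are exactly $M_k=kE-i\alpha$, where $E=\pm I$ accounts for (A). For $E\neq\pm I$, the eigenspaces and eigenvalue ratio of $M_k$ determine $(E,\alpha)$ up to sign.

Let $|v|=1$ and $e=\langle v,Ev\rangle$. Since $g_{k,[v]}(-k)=I+(i\eta/\xi)\pi_{[v]}$, we have
$$\xi\,g_{k,[v]}(-k)(kE-i\alpha)v=k\big(\xi E+i(\eta e-\alpha)\big)v .$$
With (4), this is (3).

Put $\kappa=\eta e-\alpha$. The matrix $\xi E+i\kappa$ is a nonzero multiple of a unitary commuting with $E$, so $B_k$ preserves $e$. Finally, $(-\xi E+i\kappa)(\xi E+i\kappa)$ is scalar, so $B_{-\bar k}B_k=\mathrm{id}$. ∎

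## 6. Proof of Theorem 3

We use the standard dressing construction; see [CZ, §2] or [ZZ, §2]. Let $\Sigma=\operatorname{diag}(I_n,-1)$. Take points $\kappa_j$ as in Lemma 4 and nonzero vectors $v_j\in\mathbb C^{n+1}$. Let
$$D(s,t,z)=I+D_1z^{-1}+D_2z^{-2}+\cdots$$
have kernel data $\big(\kappa_j,\ \mathbb C\,e^{-i(\kappa_js+2\kappa_j^2t)\Sigma}v_j\big)$. Let $d_m$ be the upper right $n\times1$ block of $D_m$. Then $u=2id_1$ is a smooth solution of $iu_t+u_{ss}+2|u|^2u=0$, and
$$D_s+iz[\Sigma,D]=\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix}D. \tag{15}$$

Put $G^{\rm in}=g_{k_N,p_N}\cdots g_{k_1,p_1}$, and let $\beta_j$ span $\ker G^{\rm in}(k_j)$. Put
$$K(z)=zE-i\alpha,\qquad \mathcal E=\operatorname{diag}(E,-1),\qquad\mathcal K(z)=z\mathcal E-i\alpha,\qquad v_j=\binom{\beta_j}{1}.$$
Apply the construction to the $2N$ pairs $(k_j,v_j)$ and $(-k_j,\mathcal K(k_j)v_j)$.

**The boundary condition.** Since $\mathcal K$ commutes with $\Sigma$, Lemma 7 gives $\mathcal K(z)D(0,t,z)=D(0,t,-z)\mathcal K(z)$. Expanding at infinity, we find at $s=0$
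$$\mathcal ED_1+D_1\mathcal E=0,\qquad[\mathcal E,D_2]=2i\alpha D_1 .$$
The first equation gives $Ed_1=d_1$ and $(D_1)_{n+1,n+1}=0$. The second gives $(I+E)d_2=2i\alpha d_1$. The $z^{-1}$ coefficient of (15) gives
$$\partial_sd_1+2id_2=u\,(D_1)_{n+1,n+1}=0 .$$
Hence $(I+E)\partial_sd_1=4\alpha d_1=2\alpha(I+E)d_1$. This proves (5).

**Asymptotics.** Write the $2N$ data as $\big(\kappa_l,\binom{b_l}{c_l}\big)$. Both blocks are nonzero, and the real parts of the $\kappa_l$ are distinct. Let $t\to\pm\infty$ with $s+4t\operatorname{Re}\kappa_j$ bounded.

For $l\ne j$, the $l$th kernel line tends to $[b_l:0]$ if
$$\operatorname{Im}\kappa_l\cdot(\operatorname{Re}\kappa_l-\operatorname{Re}\kappa_j)\,t>0, \tag{16}$$
and to $[0:1]$ otherwise. Place the $j$th factor of $D$ leftmost. By (6), the product of the other factors depends continuously on their kernel lines. It therefore tends to a block-diagonal matrix. Its upper block $G_j$ has kernel data $(\kappa_l,[b_l])$, for those $l$ that satisfy (16).

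In the limit only the $j$th factor contributes to $u$. By (6), it gives a soliton with polarization $[G_j(\kappa_j)b_j]$. The parameters $\kappa_j$ and $\bar\kappa_j$ describe the same one-soliton profiles. Far from all the trajectories, $D$ is asymptotically block-diagonal, so $u\to0$.

As $t\to-\infty$, the solitons in $s>0$ are those with parameters $k_j$. For $k_j$, condition (16) selects $k_1,\dots,k_{j-1}$. By (6), the polarization is $p_j$.

As $t\to+\infty$, the solitons in $s>0$ are those with parameters $-k_j$. For $-k_j$, condition (16) selects all the $k_l$, together with $-k_l$ for $l>j$. Let $\mathcal L$ have kernel data $(k_l,[\beta_l])$ and $(-k_l,[K(k_l)\beta_l])$, for $1\le l\le N$. By (6), the outgoing polarizations satisfy
$$\mathcal L=g_{-k_1,q_1}\cdots g_{-k_N,q_N}\,G^{\rm in}.$$
Equivalently,
$$g_{-\bar k_N,q_N}\cdots g_{-\bar k_1,q_1}=G^{\rm in}\mathcal L^{-1}. \tag{17}$$

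**Factorization.** Follow any sequence of moves allowed in the theorem. An exchange leaves the product of simple factors unchanged. A reflection multiplies it on the right by some $L_{k_j,x}^{-1}$. So the final product is $G^{\rm fin}=G^{\rm in}\mathcal L'^{-1}$, where $\mathcal L'$ is a product of one factor $L_{k_j,x}$ for each $j$.

Since $G^{\rm fin}(k_j)$ is invertible, $\ker\mathcal L'(k_j)=[\beta_j]$. Each factor of $\mathcal L'$ satisfies (9), hence so does $\mathcal L'$. This gives $\ker\mathcal L'(-k_j)=[K(k_j)\beta_j]$. By Lemma 4, $\mathcal L'=\mathcal L$. Comparing with (17) and using Lemma 4 once more, the final polarizations are $q_1,\dots,q_N$. ∎

## References

- **[CCZ]** V. Caudrelier, N. Crampé, Q. C. Zhang, *Set-theoretical reflection equation: classification of reflection maps*, arXiv:1210.5107.
- **[CZ]** V. Caudrelier, Q. C. Zhang, *Yang–Baxter and reflection maps from vector solitons with a boundary*, Nonlinearity 27 (2014), 1081–1103; arXiv:1205.1133.
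- **[DFR]** A. Doikou, D. Fioravanti, F. Ravanini, *The generalized non-linear Schrödinger model on the interval*, arXiv:0706.1515.
- **[ESS]** P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.
- **[LC]** L.-C. Li, V. Caudrelier, *Reflection maps associated with involutions and factorization problems, and their Poisson geometry*, arXiv:2312.05164.
- **[LV]** V. Lebed, L. Vendramin, *Reflection equation as a tool for studying solutions to the Yang–Baxter equation*, arXiv:2008.01752.
- **[MRS]** M. Mintchev, E. Ragoucy, P. Sorba, *Spontaneous symmetry breaking in the gl(N)-NLS hierarchy on the half line*, J. Phys. A 34 (2001), 8345.
- **[Sk]** E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988), 2375.
- **[SVW]** A. Smoktunowicz, L. Vendramin, R. Weston, *Combinatorial solutions to the reflection equation*, arXiv:1810.03341.
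- **[TU]** C.-L. Terng, K. Uhlenbeck, *Bäcklund transformations and loop group actions*, Comm. Pure Appl. Math. 53 (2000), 1–75.
- **[Y]** H. Yamabe, *On an arcwise connected subgroup of a Lie group*, Osaka Math. J. 2 (1950), 13–14.
- **[ZZ]** C. Zhang, D.-J. Zhang, *Vector NLS solitons interacting with a boundary*, arXiv:1903.01791.
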